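\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\psupp}{\operatorname{supp}_+}
\newcommand{\inner}[1]{\langle {#1} \rangle}
\newcommand{\Unc}{\mathsf{U}}
\newcommand{\PM}{\{-1,+1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
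\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Unconditional reflexive polytopes from first principles]
{Unconditional Reflexive Polytopes from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    A lattice polytope is reflexive if its polar is a lattice polytope as
    well. Kohl, Olsen, and Sanyal showed that the unconditional reflexive
    polytopes are classified by perfect graphs, and they extended the
    characterization to locally anti-blocking polytopes. We give a short proof
    of these results that consists of one induction, one inequality, and one
    identity. It assumes no theorem about compressed polytopes, anti-blocking
    duality, or perfect graphs. The identity shows, more generally, that every
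    unimodular equivalence between full-dimensional unconditional polytopes is
    a signed permutation of the coordinates.
\end{abstract}

\maketitle

\section{Introduction}

A \Def{reflexive} polytope is a lattice polytope around the origin whose polar
has integral vertices too. These polytopes go back to Batyrev's work on mirror
symmetry~\cite{Batyrev}. They are far too numerous to be listed in high
dimensions, and so one looks for natural families that can be described
completely.

One such family was found by Kohl, Olsen, and Sanyal~\cite{KOS}. A polytope is
\Def{unconditional} if it is invariant under all sign changes of the
coordinates. By~\cite[Thms.~4.6 and~4.9]{KOS}, the unconditional reflexive
polytopes are exactly those obtained by reflecting the stable set polytope of
a perfect graph into all orthants, and two of them are unimodularly equivalent
precisely when the graphs are isomorphic. The first statement extends to
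\emph{locally anti-blocking} polytopes, with one perfect graph for each
orthant.

The proof in~\cite{KOS} passes through compressed polytopes. Their description
by facet widths~\cite{OhsugiHibi,Sullivant} shows that reflexivity is
equivalent to all orthant pieces being compressed. A result of Chappell,
Friedl, and Sanyal~\cite[Prop.~3.10]{CFS} then identifies the compressed
anti-blocking polytopes. That result depends on the polyhedral
characterization of perfect graphs due to Fulkerson~\cite{Fulkerson},
Lov\'asz~\cite{Lovasz}, and Chv\'atal~\cite{Chvatal}, which is usually proved
in three further steps: the replication lemma, a blow-up of the graph, and a
separate argument for the converse; see~\cite[Sec.~31]{Knuth}. A close
relative of the theorem, for anti-blocking lattice polytopes with integral
dual, is~\cite[Prop.~3.20]{CFS}, and it is also deduced
from~\cite[Prop.~3.10]{CFS}. Related connections between perfect graphs and
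Banach spaces were found by Reisner~\cite{Reisner} and, recently, by
Borodulin-Nadzieja, Farkas, and Pelczar-Barwacz~\cite[Thm.~4.6]{BFP}, who take
Chv\'atal's theorem as their input.

In this note we prove the theorem of Kohl, Olsen, and Sanyal directly from the
definitions. The passage through compressed polytopes is replaced by the
inequality~\eqref{eqn:pairing} between a vertex and a facet normal. The three
steps on perfect graphs are replaced by a single induction, which serves both
implications and never changes the graph. Uniqueness follows from the
identity~\eqref{eqn:moment}, which does not involve graphs at all. The earlier
ideas that enter these arguments are identified in
Remarks~\ref{rem:credit-lemma}, \ref{rem:credit-main},
and~\ref{rem:credit-moment}.

Section~\ref{sec:background} fixes the terminology. The induction is carried
out in Section~\ref{sec:stable}. In Section~\ref{sec:reflexive}, we prove the
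characterization (Theorem~\ref{thm:main}), and in
Section~\ref{sec:equivalence} the uniqueness statement
(Theorem~\ref{thm:unique}). Section~\ref{sec:conclude} contains two
by-products and a question.

\section{Background}\label{sec:background}

We need only the first facts about polytopes; see~\cite{Ziegler}. A bounded
set given by finitely many rational linear inequalities is a polytope with
rational vertices. A full-dimensional polytope is cut out by its
facet-defining inequalities, and these occur, up to scaling, in every finite
inequality description of it. We denote the vertex set of a polytope $P
\subset \R^d$ by $V(P)$ and call $P$ a \Def{lattice polytope} if $V(P) \subset
\Z^d$.

\begin{definition}
    A lattice polytope $P \subset \R^d$ is \Def{reflexive} if there is a
    finite set $A \subset \Z^d$ with
    \begin{equation}\label{eqn:reflexive}
        P \ = \ \{ \bx \in \R^d : \inner{\ba,\bx} \le 1 \text{ for all } \ba
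        \in A \} \, .
    \end{equation}
    In this case $0$ is an interior point of $P$.
\end{definition}

Vectors are compared componentwise. For $J \subseteq [d]$ and $\bx \in \R^d$,
we put $\one_J \coloneqq \sum_{i \in J} \be_i$ and
\[
    \bx(J) \coloneqq \sum_{i \in J} x_i \, , \qquad
    \bx|_J \coloneqq \sum_{i \in J} x_i \be_i \, , \qquad
    \psupp(\bx) \coloneqq \{ i \in [d] : x_i > 0 \} \, .
\]
A sign vector $\sigma \in \PM^d$ acts on $\R^d$ by coordinatewise
multiplication. With $\R^d_+$ the nonnegative orthant, the \Def{orthant
pieces} of $P$ are $P_\sigma \coloneqq P \cap \sigma\R^d_+$, and $P_+
\coloneqq P \cap \R^d_+$.

A polytope $Q \subset \R^d_+$ is \Def{anti-blocking} if $0 \le \bx \le \by$
and $\by \in Q$ imply $\bx \in Q$. A polytope $P \subset \R^d$ is \Def{locally
anti-blocking} if $\sigma P_\sigma$ is anti-blocking for all $\sigma$. The
points $\by|_J$ are the corners of the axis-parallel box between $0$ and
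$\by$. Thus, by convexity, $P$ is locally anti-blocking if and only if
\begin{equation}\label{eqn:LAB}
    \by|_J \in P \qquad \text{for all } \by \in P \text{ and } J \subseteq [d]
    \, .
\end{equation}

A polytope $P$ is \Def{unconditional} if $\sigma P = P$ for all $\sigma$. Such
a polytope satisfies~\eqref{eqn:LAB}, because $\by|_J$ is the midpoint of
$\by$ and some $\sigma\by$. For an anti-blocking polytope $Q$, the set
\[
    \Unc Q \ \coloneqq \ \bigcup_{\sigma} \sigma Q \ = \ \{ \bx \in \R^d :
    (|x_1|,\dots,|x_d|) \in Q \}
\]
is convex by the triangle inequality. It is therefore an unconditional
polytope, and it is a lattice polytope if $Q$ is one. Every unconditional
polytope $P$ equals $\Unc P_+$.

\section{Stable sets and clique inequalities}\label{sec:stable}

Let $G$ be a simple graph on $[d]$. A \Def{clique} is a set of pairwise
adjacent vertices, and a \Def{stable set} is a set of pairwise non-adjacent
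vertices; both may be empty. The graph is \Def{perfect} if chromatic number
and clique number agree on all induced subgraphs. In other words, for every
$k$, every $U \subseteq [d]$ that contains no clique of size $k+1$ can be
partitioned into $k$ stable sets. We consider the two polytopes
\[
    P_G \ \coloneqq \ \conv( \one_S : S \text{ stable} )
    \quad \text{ and } \quad
    Q_G \ \coloneqq \ \{ \bx \in \R^d_+ : \bx(C) \le 1 \text{ for all cliques
    } C \} \, .
\]
The \Def{stable set polytope} $P_G$ contains $0,\be_1,\dots,\be_d$ and hence
is full-dimensional. Subsets of stable sets are stable, so $P_G$
satisfies~\eqref{eqn:LAB} and is anti-blocking. A stable set and a clique
share at most one vertex, so $P_G \subseteq Q_G$.

\begin{lemma}[Fulkerson, Lov\'asz, Chv\'atal]\label{lem:peel}
    For a graph $G$ on $[d]$, the following are equivalent:
    \begin{enumerate}[\rm (i)]
        \item $G$ is perfect;
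        \item $P_G = Q_G$;
        \item for every integer $k \ge 0$, every $\bz \in kQ_G \cap \Z^d$ is
            of the form $\one_{S_1} + \dots + \one_{S_k}$ with stable sets
            $S_1,\dots,S_k$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Statement (i) is (iii) restricted to $0/1$-vectors. Applying (iii) to
    integral multiples of the vertices of $Q_G$ gives (ii).

    Now assume (i) or (ii). Either way, every $0/1$-vector in $kQ_G$ lies in
    $kP_G$. We prove (iii) for all $k$ by induction on $z_1 + \dots + z_d$.
    For $\bz = 0$, take empty sets. Otherwise $k \ge 1$. Let $z_i$ be a
    largest entry of $\bz$ and put
    \[
        \bz' \coloneqq \bz \ \text{ if } z_i = 1 \, , \qquad
        \bz' \coloneqq \bz - \be_i \ \text{ if } z_i \ge 2 \, .
    \]
    Then $\bz' \in kP_G$, by assumption in the first case and by induction in
    the second. Write $\bz'/k = \sum_T \lambda_T \one_T$ as a convex
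    combination, with all $T$ stable and all $\lambda_T > 0$. Since $z'_i >
    0$, one of these sets, say $S$, contains $i$. It lies in the support of
    $\bz$, so $\bz - \one_S \ge 0$.

    The set $S$ meets every clique $C$ with $\bz(C) = k$. This is clear if $i
    \in C$. If $i \notin C$, then $\sum_T \lambda_T |T \cap C| = \bz'(C)/k =
    1$, which forces $|T \cap C| = 1$ for all $T$. The remaining cliques have
    $\bz(C) \le k-1$. Hence $\bz - \one_S \in (k-1)Q_G$, and the induction
    hypothesis supplies the other $k-1$ stable sets.
\end{proof}

\begin{remark}\label{rem:credit-lemma}
    The lemma is classical~\cite{Fulkerson,Lovasz,Chvatal}, and so are the
    ingredients of this proof. Lowering a weight and keeping a stable set
    through that vertex is the idea of Lov\'asz' replication lemma, phrased
    for integer weights as in Fulkerson's work. Taking a stable set from a
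    convex combination in order to meet all tight cliques is the standard
    route from (ii) to (i). For textbook accounts, see~\cite[Sec.~9.2]{GLS}.
    The saving here comes from performing the two moves as one step.
\end{remark}

\section{Reflexivity and perfect graphs}\label{sec:reflexive}

We can now prove the characterization in its general form.

\begin{theorem}[{\cite[Thm.~4.6]{KOS}}]\label{thm:main}
    For a locally anti-blocking lattice polytope $P \subset \R^d$ with $0$ in
    its interior, the following are equivalent:
    \begin{enumerate}[\rm (a)]
        \item $P$ is reflexive;
        \item each orthant piece has the form $P_\sigma = \sigma P_{G_\sigma}$
            with a perfect graph $G_\sigma$ on $[d]$.
    \end{enumerate}
    In particular, the unconditional reflexive polytopes in $\R^d$ are exactly
    the polytopes $\Unc P_G$, where $G$ is a perfect graph on $[d]$.
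\end{theorem}

\begin{proof}
    Assume (a). Every $\sigma P$ is again reflexive and locally anti-blocking,
    so it suffices to treat $P_+$. Let $A$ be as in~\eqref{eqn:reflexive}. For
    $\ba \in A$ and $\bv \in V(P)$, put $J = \psupp(\ba) \cap \psupp(\bv)$.
    By~\eqref{eqn:LAB},
    \begin{equation}\label{eqn:pairing}
        \sum_{i \in J} a_i v_i \ = \ \inner{\ba, \bv|_J} \ \le \ 1 \, .
    \end{equation}
    The summands are positive integers. Hence $|J| \le 1$, and $a_i = v_i = 1$
    if $i \in J$. Each $i \in [d]$ lies in some $\psupp(\bv)$, as $0$ is an
    interior point, and in some $\psupp(\ba)$, as $P$ does not contain the ray
    through $\be_i$. Consequently, all positive entries of all vectors in $A
    \cup V(P)$ equal $1$.

    Let $G$ be the graph in which distinct $i,j \in [d]$ are adjacent if they
    lie in a common set $\psupp(\ba)$ with $\ba \in A$. The sets $\psupp(\ba)$
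    are cliques, and the bound $|J| \le 1$ says that the sets $\psupp(\bv)$
    are stable. We claim that
    \[
        Q_G \ \subseteq \ P_+ \ \subseteq \ P_G \, .
    \]
    If $\bx \in Q_G$, then $\inner{\ba,\bx} \le \bx(\psupp(\ba)) \le 1$ for
    all $\ba \in A$, and so $\bx \in P_+$. If $\bx \in P_+$ is written as a
    convex combination $\sum_{\bv} \lambda_{\bv} \bv$ of vertices of $P$, then
    $0 \le \bx \le \sum_{\bv} \lambda_{\bv} \one_{\psupp(\bv)}$, and so $\bx$
    lies in the anti-blocking polytope $P_G$. This proves the claim. Since
    $P_G \subseteq Q_G$, the three polytopes coincide, and $G$ is perfect by
    Lemma~\ref{lem:peel}.

    Assume (b), and let $F$ be a facet of $P$. It meets some orthant
    $\sigma\R^d_+$ in a set of dimension $d-1$, and this set is a facet of
    $P_\sigma$. By Lemma~\ref{lem:peel}, $P_\sigma = \sigma Q_{G_\sigma}$. As
    $0$ is interior to $P$, the facet $F$ does not lie in a coordinate
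    hyperplane. It is therefore defined by $\inner{\sigma\one_C,\bx} \le 1$
    for a clique $C$ of $G_\sigma$. This gives (a).

    For the last statement, recall that an unconditional polytope $P$ is
    locally anti-blocking and equals $\Unc P_+$, and that $\Unc P_G$ is an
    unconditional lattice polytope with $0$ in its interior and with orthant
    pieces $\sigma P_G$.
\end{proof}

\begin{remark}\label{rem:credit-main}
    For anti-blocking lattice polytopes, the observation that integral facet
    normals with right-hand side $1$ are $0/1$-vectors occurs in the proof
    of~\cite[Prop.~3.20]{CFS}, and the bound $a_iv_i \le 1$ is used
    in~\cite[Lem.~3.3]{KOS}. Inequality~\eqref{eqn:pairing} is applied to the
    vertices of $P$ itself and produces the graph at the same time. In
    particular, we do not need to know beforehand that the orthant pieces are
    lattice polytopes, or what their facets are.
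\end{remark}

\section{Unimodular equivalence}\label{sec:equivalence}

A \Def{unimodular map} is a map $T(\bx) = W\bx + \bt$ with $W \in
\operatorname{GL}_d(\Z)$ and $\bt \in \Z^d$, and $P$ and $T(P)$ are called
\Def{unimodularly equivalent}. In~\cite{KOS} one also asks for $\det W = 1$.
For unconditional polytopes this gives the same relation, since $T$ can be
composed with a coordinate reflection.

\begin{proposition}\label{prop:rigid}
    Let $P,P' \subset \R^d$ be full-dimensional unconditional polytopes. Every
    unimodular map $T$ with $T(P) = P'$ is a signed permutation of the
    coordinates.
\end{proposition}

\begin{proof}
    Let $\bw_1,\dots,\bw_d$ be the columns of $W$, and let $\|\cdot\|$ be the
    Euclidean norm. Put $m_i \coloneqq \sum_{\bv \in V(P)} v_i^2 > 0$ and
    $M(P) \coloneqq \sum_{\bv \in V(P)} \|\bv\|^2 = \sum_i m_i$. Since $V(P)$
    is invariant under sign changes, the sums $\sum_{\bv} v_i$ and $\sum_{\bv}
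    v_iv_j$ for $i \neq j$ vanish. Thus
    \begin{equation}\label{eqn:moment}
        M(P') \ = \sum_{\bv \in V(P)} \| W\bv + \bt \|^2
        \ = \ \sum_{i=1}^d m_i \|\bw_i\|^2 + |V(P)| \, \|\bt\|^2 \, .
    \end{equation}
    The $\bw_i$ are nonzero integer vectors, so $M(P') \ge M(P)$. The same
    argument for $T^{-1}$ gives equality. Hence $\bt = 0$ and $\|\bw_i\| = 1$
    for all $i$. Being integral and invertible, $W$ is a signed permutation
    matrix.
\end{proof}

For perfect graphs, the next statement is~\cite[Thm.~4.9]{KOS}.

\begin{theorem}\label{thm:unique}
    Two graphs $G,H$ on $[d]$ are isomorphic if and only if $\Unc P_G$ and
    $\Unc P_H$ are unimodularly equivalent. Consequently, $G \mapsto \Unc P_G$
    induces a bijection from perfect graphs on $d$ vertices, up to
    isomorphism, to unconditional reflexive polytopes in $\R^d$, up to
    unimodular equivalence.
\end{theorem}

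\begin{proof}
    Sign changes fix both polytopes. So, by Proposition~\ref{prop:rigid}, they
    are equivalent if and only if a permutation of the coordinates takes one
    to the other. These permutations are exactly the isomorphisms from $G$ to
    $H$, because distinct $i,j$ are adjacent in $G$ if and only if $\be_i +
    \be_j \notin \Unc P_G$. The second statement now follows from
    Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:credit-moment}
    The number $M(P)$ is the trace of $\sum_{\bv} \bv\bv^t$. This matrix is a
    standard tool for finding linear symmetries of polytopes~\cite{BDPRS}, and
    it is well known that second moment matrices of unconditional sets are
    diagonal.
\end{remark}

\section{Concluding remarks}\label{sec:conclude}

\subsection{Two by-products}
Let $G$ be perfect, with complement $\overline{G}$. By Lemma~\ref{lem:peel},
$\Unc P_G$ is cut out by the inequalities $\inner{\sigma\one_C,\bx} \le 1$ for
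all sign vectors $\sigma$ and cliques $C$. Its polar is therefore the convex
hull of the points $\sigma\one_C$, which is $\Unc P_{\overline{G}}$. The polar
of a reflexive polytope is reflexive, so $\overline{G}$ is perfect by
Theorems~\ref{thm:main} and~\ref{thm:unique}. Thus Lov\'asz' weak perfect
graph theorem~\cite{Lovasz} is a consequence of the arguments above.

Similarly, Lemma~\ref{lem:peel}(iii), applied in each orthant, shows that for
a locally anti-blocking reflexive polytope $P$, every lattice point of $kP$ is
a sum of $k$ lattice points of $P$. This integer decomposition property also
follows from the unimodular triangulations constructed
in~\cite[Thm.~3.4]{KOS}.

\subsection{Equivalence of locally anti-blocking polytopes}
Proposition~\ref{prop:rigid} does not extend to locally anti-blocking
polytopes. The hexagon $\conv(\pm\be_1, \pm\be_2, \pm(\be_1+\be_2))$ is
reflexive and locally anti-blocking, and it is preserved by the unimodular map
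$(x_1,x_2) \mapsto (x_1 - x_2, x_1)$.

\begin{question}
    How can unimodular equivalence of two locally anti-blocking reflexive
    polytopes be read off from their families of graphs $(G_\sigma)_\sigma$?
\end{question}

\begin{thebibliography}{BDPRS14}

\bibitem[Bat94]{Batyrev}
V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau
hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994),
493--535.

\bibitem[BFP26]{BFP}
P.~Borodulin-Nadzieja, B.~Farkas, and A.~Pelczar-Barwacz, \emph{Geometric
duality, perfect graphs, and the Sierpi\'nski space}, preprint (2026),
arXiv:2605.14072.

\bibitem[BDPRS14]{BDPRS}
D.~Bremner, M.~Dutour~Sikiri\'c, D.~V. Pasechnik, T.~Rehn, and
A.~Sch\"urmann, \emph{Computing symmetry groups of polyhedra}, LMS J. Comput.
Math. \textbf{17} (2014), 565--581.

\bibitem[CFS17]{CFS}
T.~Chappell, T.~Friedl, and R.~Sanyal, \emph{Two double poset polytopes}, SIAM
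J. Discrete Math. \textbf{31} (2017), 2378--2413; numbering as in
arXiv:1606.04938.

\bibitem[Chv75]{Chvatal}
V.~Chv\'atal, \emph{On certain polytopes associated with graphs}, J. Combin.
Theory Ser. B \textbf{18} (1975), 138--154.

\bibitem[Ful72]{Fulkerson}
D.~R. Fulkerson, \emph{Anti-blocking polyhedra}, J. Combin. Theory Ser. B
\textbf{12} (1972), 50--71.

\bibitem[GLS88]{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric algorithms and
combinatorial optimization}, Springer, Berlin, 1988.

\bibitem[Knu94]{Knuth}
D.~E. Knuth, \emph{The sandwich theorem}, Electron. J. Combin. \textbf{1}
(1994), Article A1.

\bibitem[KOS20]{KOS}
F.~Kohl, M.~Olsen, and R.~Sanyal, \emph{Unconditional reflexive polytopes},
Discrete Comput. Geom. \textbf{64} (2020), 427--452; arXiv:1906.01469.

\bibitem[Lov72]{Lovasz}
L.~Lov\'asz, \emph{Normal hypergraphs and the perfect graph conjecture},
Discrete Math. \textbf{2} (1972), 253--267.

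\bibitem[OH01]{OhsugiHibi}
H.~Ohsugi and T.~Hibi, \emph{Convex polytopes all of whose reverse
lexicographic initial ideals are squarefree}, Proc. Amer. Math. Soc.
\textbf{129} (2001), 2541--2546.

\bibitem[Rei91]{Reisner}
S.~Reisner, \emph{Certain Banach spaces associated with graphs and CL-spaces
with $1$-unconditional bases}, J. London Math. Soc. (2) \textbf{43} (1991),
137--148.

\bibitem[Sul06]{Sullivant}
S.~Sullivant, \emph{Compressed polytopes and statistical disclosure
limitation}, Tohoku Math. J. (2) \textbf{58} (2006), 433--445.

\bibitem[Zie95]{Ziegler}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics,
vol.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
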